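\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathit{OPT}}

\title{\bf Diameter-Constrained Steiner Trees by Greedy Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the following bicriteria problem: given an undirected graph with a cost and a length on each edge, a set of $k$ terminals and a bound $D$, find a cheapest Steiner tree of diameter at most $D$. Marathe, Ravi, Sundaram, Ravi, Rosenkrantz and Hunt showed how to find, in strongly polynomial time, a Steiner tree of diameter at most $2\lceil\log_2 k\rceil D$ and cost at most $(1+\epsilon)\lceil\log_2 k\rceil$ times the optimum. Their proof rests on minimum-weight matching in general graphs, a pairing lemma for trees, and an approximation scheme for restricted shortest paths.

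We give a short, self-contained proof that uses none of these. The algorithm repeatedly connects the cheapest pair of active terminals and retires the one that represents fewer terminals. A doubling argument bounds the diameter, and one potential function bounds the cost. The algorithm is deterministic and strongly polynomial. It has the same diameter guarantee, and its cost factor is $\log_2 k$, with no $\epsilon$ and no ceiling.
\end{abstract}

\section{Motivation}\label{sec:motivation}

A tree that carries multicast traffic should be cheap to build and should deliver every message quickly. The price of a link need not be related to its delay, so the two goals are measured by different functions on the edges. The standard formulation puts a budget on the delay and minimizes the price.

In the terminology of Marathe et al.\ \cite{MR+98}, this is the (Diameter, Total cost, Steiner tree) problem. An instance consists of an undirected graph $G=(V,E)$ with $n$ nodes and $m$ edges, a \emph{cost} $c_e\ge0$ and a \emph{length} $d_e\ge0$ for each edge $e$, a set $K\subseteq V$ of $k$ terminals, and a bound $D\ge0$. A tree is \emph{feasible} if it contains $K$ and each of its paths has length at most $D$. We write $\OPT$ for the least cost of a feasible tree. An algorithm has performance guarantee $(\alpha,\beta)$ if, whenever a feasible tree exists, it returns a tree containing $K$ of diameter at most $\alpha D$ and cost at most $\beta\cdot\OPT$. All logarithms are to base $2$.

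The main theorem of \cite{MR+98} (Theorem 7.7 in the arXiv version) provides, for each fixed $\epsilon>0$, a strongly polynomial algorithm with performance guarantee
\begin{equation}\label{eq:old}
\bigl(\,2\lceil\log k\rceil,\ (1+\epsilon)\lceil\log k\rceil\,\bigr).
\end{equation}
Our purpose is to prove this theorem, constants included, by elementary means.

Section~\ref{sec:previous} reviews earlier proofs and credits the ideas we borrow. Section~\ref{sec:contributions} states our result and compares the proofs. Section~\ref{sec:diameter} contains the algorithm and its entire analysis, and Section~\ref{sec:concluding} closes with some remarks.

\section{Previous Work}\label{sec:previous}

\subsection{Diameter-Constrained Trees}

The algorithm of \cite{MR+98} runs in $\lceil\log k\rceil$ phases. Each phase halves the number of clusters by computing a minimum-weight matching of maximum cardinality on their centers. The matching weights come from Hassin's approximation scheme for restricted shortest paths \cite{Ha92}, and each matching is compared with the optimum through the pairing lemma of \cite{RM+93}. We keep the outline of that algorithm, which is to buy short paths between surviving terminals and then extract a tree by a shortest-path computation.

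Kapoor and Sarwat \cite{KS07} used repeated minimum spanning tree computations to obtain the guarantee $(O(p\log k/\log p),\,O(\log k/\log p))$ for a parameter $p$.

The simplest earlier proof of logarithmic bounds that we know is due to Hershkowitz and Huang \cite{HH24}. In each round they sample the active nodes and connect every unsampled node to its cheapest sampled one. They charge the expected cost of a round to an Euler tour of the optimal tree. This removes the matchings and gives a tradeoff between the two criteria. Their algorithm is randomized and their bounds are asymptotic, so they do not recover (\ref{eq:old}) itself.

\subsection{Greedy Merging}

The algorithm closest to ours is that of Held and Perner \cite{HP25} for the cost-distance problem, in which the objective is total cost plus a weighted sum of distances to a root. They merge one closest pair of terminals at a time and add their weights. Following Meyerson, Munagala and Plotkin \cite{MMP08}, they choose the survivor at random in proportion to its weight. They prove an $O(\log k)$ ratio in expectation by comparison with a matching, again through the pairing lemma. We use the same closest-pair loop, with a deterministic survivor and a different analysis.

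Three further ingredients are known.
\begin{itemize}
\item Our choice of survivor is the union-by-size rule for disjoint sets (see \cite{Ta75}).
\item Our cost bound is a form of the logarithmic bounds for the nearest neighbor tour \cite{RSL77} and the greedy online Steiner tree \cite{IW91}. The potential that proves it is an instance of the familiar technique of charging a merge to its smaller part.
\item Rounding lengths, rather than costs, to compute constrained paths appears in Goel et al.\ \cite{GR+01}.
\end{itemize}
We prove everything that we need from these sources.

\section{Our Contributions}\label{sec:contributions}

We give a deterministic, strongly polynomial algorithm with performance guarantee
\[
\bigl(\,2\lceil\log k\rceil,\ \log k\,\bigr).
\]
This implies (\ref{eq:old}) for every $\epsilon>0$. Table~1 compares it with the two earlier proofs.

\begin{center}
{\small
\begin{tabular}{|l|c|c|c|l|}
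\hline
Source & Diameter factor & Cost factor & Deterministic & Merging step\\ \hline
\cite{MR+98} & $2\lceil\log k\rceil$ & $(1+\epsilon)\lceil\log k\rceil$ & yes & minimum-weight matching\\ \hline
\cite{HH24} & $O(\log n)$ & $O(\log n)$ & no & random sampling\\ \hline
This paper & $2\lceil\log k\rceil$ & $\log k$ & yes & cheapest pair\\ \hline
\end{tabular}

\medskip
{\bf Table 1. Logarithmic performance guarantees for diameter-constrained trees.}
}
\end{center}

The proof is simpler in three respects.

First, there are no phases. The earlier proofs synchronize the merges in order to limit the depth of the tree, and must then select many connections at once, by matching or by sampling. Union by size limits the depth whatever the order of the merges, so we may simply take the cheapest one.

Second, the cost analysis needs no pairing lemma and no probability. It consists of one potential function and the inequality $(i+j)^2\ge4ij$.

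Third, no approximation scheme is needed. We center the final tree on a path instead of a node, so that any two nodes are separated by the length of at most $2\lceil\log k\rceil-1$ purchased paths. The one path saved pays for rounding the lengths. Their scale $D$ is part of the input, so a single dynamic program suffices. Costs are never rounded, which is why $\epsilon$ disappears.

The only algorithms that we take for granted are sorting and Dijkstra's algorithm.

\section{Diameter-Constrained Trees}\label{sec:diameter}

We assume throughout that a feasible tree exists and that $k\ge2$, the case $k=1$ being trivial. Edges longer than $D$ lie in no feasible tree, and we delete them. Paths are simple, while walks may repeat nodes and edges. Put
\[
L=\lceil\log k\rceil,\qquad
\theta=\frac{D}{(2L-1)n},\qquad
\Delta=2Ln\theta=\frac{2L}{2L-1}\,D .
\]
Give each edge the \emph{rounded length} $\ell_e=\lfloor d_e/\theta\rfloor+1$, or $\ell_e=1$ if $D=0$. A path is \emph{short} if its rounded length is at most $2Ln$.

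The algorithm maintains a subgraph $H$ and a set of \emph{active} terminals. Each active terminal $v$ has a \emph{size} $s(v)$, which counts the terminals it represents.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\sc Algorithm Greedy-Merge}:
\begin{itemize}
\item {\em Input:} a graph $G$ with costs $c$ and lengths $d$, terminals $K$, and a bound $D$.
\item
\begin{enumerate}
\item For each pair $u,v$ of terminals, find a cheapest short path $P_{uv}$ between them. Let $H=(K,\emptyset)$, and make every terminal active with size $1$.
\item While at least two terminals are active:
\begin{enumerate}
\item Choose distinct active terminals $u,v$ minimizing $c(P_{uv})$, named so that $s(u)\le s(v)$.
\item Add $P_{uv}$ to $H$, set $s(v):=s(v)+s(u)$, and \emph{retire} $u$ (make it inactive).
\end{enumerate}
\item Let $P$ be the last path added. Using the lengths $d$, grow a shortest-path forest in $H$ from all nodes of $P$ at once. Return this forest together with $P$.
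\end{enumerate}
\item {\em Output:} a Steiner tree of diameter at most $2LD$ and cost at most $\log k\cdot\OPT$.
\end{itemize}
\end{minipage}}
\end{center}

We begin with the paths found in Step 1.

\begin{claim}\label{claim:short}
Every short path has length at most $\Delta$, and every path of length at most $D$ is short. The paths $P_{uv}$ exist and can be found with $O(kLn(m+n))$ operations.
\end{claim}

\begin{proof}
Since $d_e\le\theta\ell_e$, a short path has length at most $2Ln\theta=\Delta$. A path of length at most $D$ has fewer than $n$ edges, so its rounded length is at most $D/\theta+n=2Ln$ (and at most $n$ if $D=0$). In particular, a feasible tree contains a short path between any two terminals.

Each $\ell_e$ is an integer between $1$ and $2Ln$, so it can be found with $O(Ln)$ additions and comparisons. Fix a terminal $u$. For $0\le j\le2Ln$, let $F(x,j)$ be the least cost of a walk from $u$ to $x$ of rounded length at most $j$. Then $F(u,j)=0$, and for $x\ne u$,
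\[
F(x,j)=\min\{F(y,j-\ell_e)+c_e:\ e=yx\in E,\ \ell_e\le j\},
\]
where $\min\emptyset=\infty$. Filling this table in order of increasing $j$ takes $O(Ln(m+n))$ operations. A walk attaining $F(v,2Ln)$ becomes a cheapest short path when its cycles are removed.
\end{proof}

We turn to the diameter. The point is that a node needs one more path to reach an active terminal only when the size of its representative at least doubles.

\begin{claim}\label{claim:radius}
At the start of each iteration of Step 2, every node of $H$ is within distance $\lfloor\log s(w)\rfloor\Delta$ in $H$ of some active terminal $w$.
\end{claim}

\begin{proof}
Initially every node of $H$ is itself active. Consider an iteration that adds $P_{uv}$ and retires $u$, and let $s$ denote the sizes before it. Distances in $H$ do not increase and sizes do not decrease, so a node whose terminal $w$ is not $u$ can keep that terminal. Any other node lies on $P_{uv}$ or is within distance $\lfloor\log s(u)\rfloor\Delta$ of $u$. By Claim~\ref{claim:short}, it is now within distance $(\lfloor\log s(u)\rfloor+1)\Delta$ of $v$. The new size of $v$ is at least $2s(u)$, so we may take $w=v$.
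\end{proof}

\begin{lemma}\label{lem:diameter}
The output is a tree containing $K$, and its diameter is at most $2LD$.
\end{lemma}

\begin{proof}
At the start of the last iteration, the active terminals are the two ends of $P$. Their sizes are positive and sum to $k\le2^L$, so each is less than $2^L$. By Claim~\ref{claim:radius}, every node of the final graph $H$ is within distance $(L-1)\Delta$ of $P$.

The forest of Step 3 therefore spans $H$. Each of its components contains exactly one node of $P$, so its union with $P$ is a tree. Any two nodes are joined in this tree by at most two forest paths, each of length at most $(L-1)\Delta$, and a subpath of $P$. The total length is at most $(2L-1)\Delta=2LD$.
\end{proof}

It remains to bound the cost.

\begin{lemma}\label{lem:cost}
The output has cost at most $\log k\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $T$ be a cheapest feasible tree. Walk around $T$, traversing each edge twice, to obtain a closed walk $W$ of cost $2\,\OPT$. Mark one visit to each terminal. The $k$ marks cut $W$ into $k$ \emph{gaps}. At any moment, the marks of the active terminals cut $W$ into \emph{arcs}, each made up of consecutive gaps. Let $g(A)$ be the number of gaps in an arc $A$, and let $c(A)$ be its cost as a walk. Define
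\[
\Phi=\sum_{\text{arcs }A}c(A)\log g(A).
\]
Initially every arc is a single gap, so $\Phi=0$. At the end the only arc is all of $W$, so $\Phi=2\,\OPT\cdot\log k$.

Consider an iteration that adds $P_{uv}$ and retires $u$. At least two terminals are active, so two distinct arcs meet at the mark of $u$. Let their costs be $a$ and $b$, and their numbers of gaps $i$ and $j$. Each of them is a walk in $T$ between $u$ and another active terminal $w$, and so contains the $u$--$w$ path of $T$. This path has length at most $D$ and is therefore short. Hence the arc costs at least $c(P_{uw})$, which is at least $c(P_{uv})$ by the greedy choice. Thus $c(P_{uv})\le\min(a,b)$.

Retiring $u$ fuses these two arcs and leaves the others unchanged. Since $(i+j)^2\ge4ij$, the increase in $\Phi$ is
\[
a\log\frac{i+j}{i}+b\log\frac{i+j}{j}
\ \ge\ \min(a,b)\,\log\frac{(i+j)^2}{ij}
\ \ge\ 2\,c(P_{uv}).
\]
Summing over all iterations gives $2\,c(H)\le2\,\OPT\cdot\log k$, and the output is a subgraph of $H$.
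\end{proof}

To carry out Step 2, sort the pairs once by cost and scan the list, skipping any pair with a retired member. Step 3 is one run of Dijkstra's algorithm. Both steps fit within the time bound of Claim~\ref{claim:short}. Apart from small integers, every number computed is a sum of polynomially many input numbers or a multiple of $\theta$ by at most $2Ln$. The algorithm is therefore strongly polynomial. Together with Lemmas~\ref{lem:diameter} and~\ref{lem:cost}, this proves the theorem.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with nonnegative edge costs and lengths, let $K$ be a set of $k\ge2$ terminals, and suppose that $G$ has a Steiner tree for $K$ of diameter at most $D$. {\sc Algorithm Greedy-Merge} returns a Steiner tree of diameter at most $2\lceil\log_2k\rceil D$ whose cost is at most $\log_2k$ times the least cost of a Steiner tree of diameter at most $D$. It is deterministic and strongly polynomial, and uses $O(kn(m+n)\log k)$ operations.
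\end{theorem}

\section{Concluding Remarks}\label{sec:concluding}

Each iteration of the algorithm makes two decisions, and each decision controls one criterion.
\begin{enumerate}
\item The choice of pair controls the cost. Lemma~\ref{lem:cost} holds whichever member of the cheapest pair is retired.
\item The choice of survivor controls the diameter. Lemma~\ref{lem:diameter} holds whichever pairs are merged.
\end{enumerate}
This independence is what allows the two bounds to be proved without phases.

We have not improved the order of either factor. It remains open whether general graphs admit a polynomial-time algorithm with a constant diameter factor and a polylogarithmic cost factor. See \cite{HH+26} for the status of this question and for such algorithms on planar graphs.

\end{document}
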